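\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\title{A short proof that families of trees decompose the random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph $G$ is \emph{totally $F$-decomposable} if it can be edge-decomposed into any list of members of the family $F$, with repetitions allowed, that has $e(G)$ edges in total. Yuster proved that, for a fixed finite family of trees, the threshold for this property in $G(n,p)$ is $\log n/n$. We give a short proof, consisting of two greedy embeddings, Hall's theorem, an exchange of leaves and one Chernoff estimate. It applies to every $p\ge 10^6h^{12}\log n/n$, where $h$ is the total number of edges of the trees in $F$.
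\end{abstract}

\section{Introduction}
Graphs in this paper are finite and simple, and logarithms are natural. We write $e(G)$ for the number of edges of $G$. An edge \emph{meets} a vertex set if it has at least one endpoint there, and lies \emph{inside} the set if it has both. A \emph{decomposition} of $G$ is a collection of subgraphs whose edge sets partition $E(G)$. It is an \emph{$H$-decomposition} if all these subgraphs are copies of $H$. An \emph{optimal $H$-packing} is a collection of $\lfloor e(G)/e(H)\rfloor$ edge-disjoint copies of $H$ in $G$.

When $H$ is a tree and $e(H)$ divides $e(G)$, strong enough connectivity forces an $H$-decomposition. Yuster \cite{Yu98} proved this for $n$-vertex graphs whose edge expansion is a large multiple of $\sqrt{n\log n}$. Bensmail, Harutyunyan, Le, Merker and Thomass\'e \cite{BHLMT}, building on \cite{Me}, proved the conjecture of Bar\'at and Thomassen that large constant edge-connectivity suffices; see \cite{Has} for improved bounds. Both proofs first decompose $G$ into homomorphic images of $H$. They then show that a random decomposition of this kind has few degenerate members at each vertex, and repair those members by switching subtrees.

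Let $F=\{H_1,\ldots,H_k\}$ be a family of trees, each having at least one edge. A \emph{representation} of $e(G)$ is a tuple of nonnegative integers $(\alpha_1,\ldots,\alpha_k)$ with $\sum_i\alpha_ie(H_i)=e(G)$. We call $G$ \emph{totally $F$-decomposable} if, for each representation, $G$ has a decomposition consisting of $\alpha_i$ copies of $H_i$ for $i=1,\ldots,k$. An event holds \emph{almost surely} if its probability tends to $1$ as $n\to\infty$. Our subject is the following theorem of Yuster \cite{Yu04}, which we state with the constants and ranges that our proof gives.

\begin{theo}\label{main}
Let $F$ be a fixed finite family of trees with $h$ edges in total, and let $G=G(n,p)$.
\begin{enumerate}
\item[(i)] If $p\ge 10^6h^{12}\log n/n$, then almost surely $G$ is totally $F$-decomposable.
\item[(ii)] Suppose that some tree in $F$ has at least two edges, that $n^2p\to\infty$, and that $p\le c\log n/n$ for a constant $c<1/2$. Then, almost surely, either $e(G)$ has no representation or $G$ is not totally $F$-decomposable.
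\end{enumerate}
\end{theo}

In the terminology of \cite{Yu04}, $\log n/n$ is a \emph{sharp threshold function}: the property almost surely fails at one constant multiple of it and almost surely holds at another. The provisos in (ii) concerning $F$ and $e(G)$ are unavoidable. Every graph is totally $\{K_2\}$-decomposable, and the property is vacuous when there is no representation. If the numbers $e(H_i)$ have greatest common divisor $1$, then a representation almost surely exists.

The families $\{H,K_2\}$ and $\{H\}$ give the two consequences drawn in \cite{Yu04}.

\begin{coro}
Let $H$ be a tree with at least two edges. For $p$ as in Theorem \ref{main}(ii), almost surely $G=G(n,p)$ has no optimal $H$-packing, and hence no $H$-decomposition. There is a constant $C$ such that for $p\ge C\log n/n$, almost surely $G$ has an optimal $H$-packing, and hence has an $H$-decomposition if and only if $e(H)$ divides $e(G)$.
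\end{coro}

The proof in \cite{Yu04} removes some of the required trees and concatenates the others into copies of one large tree. It then adapts the method of \cite{Yu98} to logarithmic degrees. This second part can now be replaced by an appeal to \cite{BHLMT}, but that is a harder theorem. Our proof needs no concatenation, no homomorphic images and no earlier decomposition theorem.

We take $Kn$ copies of the most frequently requested tree, for a suitable $K$, and delete a leaf from each. We embed these so that every vertex of $G$ has exactly $K$ leaves still to be attached. All the other trees are then embedded greedily, avoiding a reserved subgraph. Exactly $Kn$ edges remain, and the reserved subgraph guarantees that they can supply the missing leaves.

The idea of postponing leaves, and distributing the last edges by an orientation with prescribed outdegrees, comes from Joos, Kim, K\"uhn and Osthus \cite{JKKO}. It was also used by Allen, B\"ottcher, Clemens and Taraz \cite{ABCT}. Both papers pack large graphs into dense quasirandom graphs. From \cite{Yu04} we keep the use of one random edge class for each edge of a tree, and the use of Hall's theorem to prescribe outdegrees; the orientation criterion itself goes back to Hakimi \cite{Hak}. Our final exchange is the one-edge case of the switches in \cite{Yu98,Yu04,BHLMT}. What we add is a way to make both embedding stages greedy. Edge classes of increasing degrees do this for the first stage, and the reserved subgraph does it for the second.

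Section 2 proves Theorem \ref{main}, and Section 3 collects a few remarks.

\section{Proof of the main result}
Throughout, $F=\{H_1,\ldots,H_k\}$ and $h=e(H_1)+\cdots+e(H_k)$. We first give a deterministic condition for total decomposability, and then check it in the random graph.

\begin{lemma}\label{det}
Let $K\ge h$ be an integer and let $G=(V,E)$ have $n$ vertices. Suppose that $G$ has edge-disjoint spanning subgraphs $R,D_1,\ldots,D_h$, with an orientation of each $D_j$, such that:
\begin{enumerate}
\item All indegrees and outdegrees of $D_j$ lie between $(3j^2-1)K$ and $(3j^2+1)K$.
\item $e(R)\le (K-h)n$.
\item For every $X\subseteq V$, with $Y=V\setminus X$, either at least $K|X|$ edges of $R$ meet $X$, or at most $K|Y|$ edges of $G$ lie inside $Y$.
\end{enumerate}
Then $G$ is totally $F$-decomposable.
\end{lemma}

\begin{proof}
Fix a representation $(\alpha_1,\ldots,\alpha_k)$ of $e(G)$. Since
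\[
h\max_i\alpha_i\ \ge\ e(G)\ \ge\ e(D_h)\ \ge\ hKn,
\]
some tree $T\in F$ is requested at least $Kn$ times. List its vertices as $x_0,\ldots,x_\ell$, where $\ell\le h$, so that $x_\ell$ is a leaf adjacent to $x_0$ and each $x_j$ with $j\ge1$ has exactly one earlier neighbor. A \emph{stub at $v$} is a copy of $T-x_\ell$ in which $x_0$ is mapped to $v$.

\medskip\noindent
\textbf{Step 1: Placing the stubs.}
We find $Kn$ edge-disjoint stubs using no edge of $R$, with $K$ at each vertex, such that any two stubs at $v$ share only the vertex $v$.

Start with $K$ one-vertex trees rooted at each vertex. In round $j=1,\ldots,\ell-1$, we go through the $Kn$ trees and add an image of $x_j$ to each, using an arc of $D_j$ directed towards the new vertex. Let $x_i$ be the earlier neighbor of $x_j$. Suppose that the tree now being extended is rooted at $v$ and maps $x_i$ to $u$. We need an unused arc of $D_j$ leaving $u$ whose head lies in none of the $K$ trees rooted at $v$.

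At most $(3i^2+1)K$ trees map $x_i$ to $u$. Indeed, for $i=0$ there are exactly $K$, and for $i\ge1$ each has its own arc of $D_i$ entering $u$. Only these trees use arcs of $D_j$ leaving $u$, and the current tree has not yet done so. Thus fewer than $(3(j-1)^2+1)K$ of these arcs are in use. Also, the trees rooted at $v$ cover at most $jK$ vertices, because the current tree has $j$ vertices and each of the others has at most $j$ besides $v$. Hence the number of unavailable arcs is less than
\[
(3(j-1)^2+1+j)K\ \le\ (3j^2-1)K.
\]
By Condition 1, a suitable arc exists.

\medskip\noindent
\textbf{Step 2: Placing the other trees.}
The stubs will become $Kn$ of the requested copies of $T$. We embed all the other requested trees one at a time, using unused edges outside $R$. Each stub lacks one edge, so at least $Kn$ edges of $G$ are unused at every stage. By Condition 2, at least $hn$ of them lie outside $R$. In the graph formed by those edges, repeatedly delete vertices of degree less than $h$. Fewer than $hn$ edges are deleted, so a nonempty subgraph of minimum degree at least $h$ remains. The next tree has at most $h$ edges, and so embeds in this subgraph vertex by vertex.

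Let $L$ be the set of edges still unused at the end. Then $|L|=Kn$ and $E(R)\subseteq L$.

\medskip\noindent
\textbf{Step 3: Distributing the last edges.}
Every $X\subseteq V$ is met by at least $K|X|$ edges of $L$. Under the first alternative of Condition 3, this holds because $E(R)\subseteq L$. Under the second, the number of such edges is at least $Kn-K|Y|=K|X|$.

Take $K$ copies of each vertex, and join each copy to the edges of $L$ incident with that vertex. By the preceding paragraph, any $s$ of these copies have at least $s$ neighbors in $L$. Hall's theorem therefore gives a matching covering all the copies. As $|L|=Kn$, this partitions $L$ into sets $L_v$, $v\in V$, where $L_v$ consists of $K$ edges incident with $v$.

\medskip\noindent
\textbf{Step 4: Attaching the leaves.}
Fix $v$ and pair the $K$ stubs at $v$ with the $K$ edges of $L_v$. Call a pair $(S,vw)$ \emph{bad} if $w\in V(S)$, and choose the pairing with the fewest bad pairs. Suppose that $(S,vw)$ is bad. Since $S$ has at most $h-1<K$ vertices besides $v$, there is another pair $(S',vw')$ with $w'\notin V(S)$. Moreover $w\notin V(S')$, as $S$ and $S'$ share only $v$. Exchanging the two edges gives two pairs that are not bad, a contradiction.

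Thus every stub, together with its edge, is a copy of $T$. These copies and the trees of Step 2 form the required decomposition.
\end{proof}

For the random graph we use Chernoff's inequality in the following form (see \cite[Theorems 2.1 and 2.8]{JLR}). If $Z$ is a sum of independent indicator variables, $\mathbb{E}Z\le M$ and $0<a\le M$, then
\begin{equation}\label{chernoff}
\Pr\bigl[\,|Z-\mathbb{E}Z|\ge a\,\bigr]\le 2\exp\left(-\frac{a^2}{3M}\right).
\end{equation}

\begin{lemma}\label{rand}
If $p\ge10^6h^{12}\log n/n$, then almost surely $G(n,p)$ satisfies the hypotheses of Lemma \ref{det} for some $K$.
\end{lemma}

\begin{proof}
Put
\[
d=(n-1)p,\qquad K=\left\lfloor\frac{d}{8h^3}\right\rfloor,\qquad \gamma=\frac Kd,\qquad t=\frac{\gamma K}{5}.
\]
For large $n$ we have $\gamma\ge1/(9h^3)$ and $d\ge150\cdot9^4h^{12}\log n$. Consequently
\[
h\le t\le \frac K2\qquad\text{and}\qquad \frac{t^2}{3d}=\frac{\gamma^4d}{75}\ge2\log n .
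\]
We generate $G=G(n,p)$ and its subgraphs together. Independently for each pair of vertices, choose one of the following mutually exclusive outcomes. The pair becomes an edge of $R$ with probability $2(K-2t)/(n-1)$. For each $j\le h$ and each of the two directions, it becomes an arc of $D_j$ with probability $3j^2K/(n-1)$. These probabilities sum to at most
\[
\bigl(2+h(h+1)(2h+1)\bigr)\frac{K}{n-1}\ \le\ \frac{8h^3K}{n-1}\ \le\ p .
\]
The pair is a non-edge with probability $1-p$. With the remaining probability, it is an edge of $G$ in none of the subgraphs.

For a nonempty vertex set $X$, consider the following $2h+2$ counts: for each $j$, the arcs of $D_j$ with tail in $X$ and the arcs of $D_j$ with head in $X$; the edges of $R$ meeting $X$; and the edges of $G$ inside $X$. Each is a sum of independent indicators, one for each pair meeting $X$, and has mean at most $d|X|$. By \eqref{chernoff}, the probability that it differs from its mean by $t|X|$ or more is at most $2n^{-2|X|}$. Since
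\[
(2h+2)\sum_{s=1}^n\binom ns\, 2n^{-2s}\ \le\ \frac{4h+4}{n-1},
\]
almost surely all these counts, for all $X$, are within $t|X|$ of their means. Assume that this is so.

The mean indegree and outdegree of a vertex in $D_j$ are both $3j^2K$, so taking $|X|=1$ gives Condition 1. Taking $X=V$ gives $e(R)\le(K-t)n$, and hence Condition 2.

For Condition 3, we may assume that $X$ and $Y=V\setminus X$ are nonempty. If $|Y|\le\gamma n$, then $|Y|-1\le\gamma(n-1)$, so the number of edges of $G$ inside $Y$ is at most
\[
p\binom{|Y|}2+t|Y|\ \le\ \left(\frac K2+t\right)|Y|\ \le\ K|Y| .
\]
If $|Y|>\gamma n$, then the number of pairs meeting $X$ is
\[
\frac{|X|(n-1+|Y|)}2\ \ge\ (1+\gamma)\frac{|X|(n-1)}2 .
\]
The number of edges of $R$ meeting $X$ is therefore at least
\[
\bigl((1+\gamma)(K-2t)-t\bigr)|X|\ \ge\ (K+\gamma K-5t)|X|\ =\ K|X| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
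Lemmas \ref{det} and \ref{rand} give (i).

For (ii), let $Z$ count the components of $G$ that are single edges. In the given range of $p$,
\[
\mu:=\mathbb{E}Z=\binom n2p(1-p)^{2n-4}\sim\tfrac12n^2p\,e^{-2np}\to\infty,
\]
as one sees by treating $np\le1$ and $1<np\le c\log n$ separately. Also,
\[
\mathbb{E}[Z(Z-1)]=\binom n2\binom{n-2}2p^2(1-p)^{4n-12}\sim\mu^2 .
\]
By Chebyshev's inequality, almost surely $Z\ge h$. Let $H\in F$ have at least two edges. If $e(G)$ has a representation, then it has one that requests fewer than $h$ copies of $K_2$, since any $e(H)$ copies of $K_2$ can be traded for one copy of $H$. No decomposition realizes this representation, because each single-edge component must be covered by a copy of $K_2$.
\end{proof}

\section{Concluding remarks}
\begin{itemize}
\item The proof gives a polynomial time algorithm. Given $G(n,p)$, one obtains $R,D_1,\ldots,D_h$ by labelling its edges independently, with the probabilities of Lemma \ref{rand} divided by $p$. The rest is deterministic: greedy embedding, one bipartite matching, and at most $Kn$ exchanges.

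\item The family $F$ may depend on $n$ in Theorem \ref{main}(i). The estimates in Lemma \ref{rand} hold for all $n\ge100$, whatever the value of $h$. The failure probability is at most $(4h+4)/(n-1)$, which tends to $0$ because $p\le1$ forces $h\le n^{1/12}$.

\item The constant $10^6h^{12}$ replaces the constant $(28h)^{30}$ in the arXiv version of \cite{Yu04}. It was chosen to keep the calculation short. Single-edge components disappear at about $\frac12\log n/n$, so it is natural to ask whether $p\ge(\frac12+\varepsilon)\log n/n$ suffices for every fixed $F$. The argument above does not settle this.
\end{itemize}

\end{document}
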